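# Sharp noise amplification in super-resolution, and an efficient estimator that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenshtern proved that linear programming recovers positive sources of Rayleigh regularity $r$ with noise amplification at most $r^{2r+4}c^{r+1}\mathrm{SRF}^{2r}$. His theorem assumes a minimum separation and the density constant $\kappa=1.87$. We give an estimator, computed by convex least squares, whose amplification is at most $C_\kappa r^6(e\cdot\mathrm{SRF})^{2r-1}$. It works for complex amplitudes, without separation, and for every $\kappa>1$. More precisely, we find an explicit function $\Phi(\kappa,\mathrm{SRF})$ such that, up to factors polynomial in $r$, the minimax amplification is $\Phi^{2r}/\mathrm{SRF}$ and that of the linear program is $\Phi^{2r}$.

## 1. Setting and previous results

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathcal T_n$ be the trigonometric polynomials of degree at most $n$. For a measure $\mu$ on $\mathbb T$, write $\|\mu\|$ for its total variation and $\hat\mu(k)=\int e^{-2\pi ikt}d\mu$. We observe
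$$Y_k=\hat\mu(k)+\hat z(k),\qquad |k|\le n,$$
where the noise $z$ is an unknown measure. We want to recover $\mu$ up to an integer frequency $m$. The super-resolution factor is $S=m/n$.

Fix $\kappa>1$ and an integer $r\ge1$, and put $L=\kappa r/n$. **Throughout, $L\le1$ and $S\ge4$.** A set $T\subset\mathbb T$ is *regular* if every half-open arc of length $L$ contains at most $r$ of its points. These points may be arbitrarily close together. Every set in the Rayleigh class $\mathcal R(L,r)$ of [1], that is, every union of $r$ sets that are each $L$-separated, is regular.

We measure errors by
$$\|h\|_{(m)}=\sup\Big\{\Big|\int g\,dh\Big|:\ g\in\mathcal T_m,\ \|g\|_\infty\le1\Big\}.$$
This dominates the *Fejér error* $\|F_m*h\|_1$, where $F_m$ is the Fejér kernel of degree $m$.

In [1], $\mu$ and $z$ are vectors on a grid of $N\ge m$ points, so $\|z\|$ is the $\ell_1$ norm. The error used there is the sampled Fejér error $\|k_{\rm hi}\star h\|_1$. It is at most $\|h\|_{(m)}$ if $N>m$, and at most twice that if $N=m$. With $Q$ the projection onto frequencies $|k|\le n$, the estimator of [1] is
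$$\text{minimize }\|Q\mu+z-Q\nu\|_1\quad\text{over }\nu\ge0.\tag{CVX}$$

**The theorem to be improved.** Morgenshtern [1], extending Morgenshtern and Candès [2], proved that (CVX) has error at most
$$r^{2r+4}c^{r+1}S^{2r}\|z\|.$$
His hypotheses are $\mu\ge0$, support in $\mathcal R(L,r)$ with $\kappa=1.87$, $n\ge128r$, $S>12$, and sources at least $2/m$ apart. The known lower bound has exponent $2r-1$. The paper [1] leaves open:

- whether the separation is needed;
- how small $\kappa$ can be;
- the best constant, and its dependence on $\kappa$;
- whether an efficient near-optimal algorithm exists for complex amplitudes.

**Other results.**

*Information-theoretic bounds.* For complex Rayleigh-regular signals on a grid, Donoho [3] placed the minimax exponent between $2r-1$ and $2r+1$, using an exhaustive search. The value $2r-1$ is known for sparse and for clustered signals [4–7]. The most recent estimates of this type are due to Li [8], Chen, Lin and Zhang [9], and Diab and Batenkov [10]. These bounds do not by themselves provide an efficient estimator. Zhang [11] bounds the extrapolation of $k$-term exponential sums by $k\exp(O(k\operatorname{arcosh}S))$.

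*Efficient algorithms.* The guarantees for ESPRIT [12] and Prony's method [13] assume separated clusters and noise below a threshold that depends on the smallest gap and amplitude. Wu and Yang [14] and Fan and Li [15] need no separation. However, they treat probability measures, and their exponent is governed by the total number of atoms rather than by $r$.

## 2. Results

The letters $C,c$ denote positive, effectively computable constants that depend only on $\kappa$. Define
$$\Phi=\Phi(\kappa,S)=\exp\int_0^1\operatorname{arcosh}\frac{\kappa S}{\sqrt{\kappa^2-\tau^2}}\,d\tau .$$
Since $\operatorname{arcosh}v\le\log 2v$,
$$S+\sqrt{S^2-1}\le\Phi\le\Theta(\kappa)S,\qquad \Theta(\kappa)=2e\,\frac{(1-1/\kappa)^{(\kappa-1)/2}}{(1+1/\kappa)^{(\kappa+1)/2}}.$$
Also $\Phi/S\to\Theta(\kappa)$ as $S\to\infty$. The function $\Theta$ decreases from $e$ to $2$ on $(1,\infty)$, and $\Theta(1.87)<2.11$.

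**Theorem 1 (efficient recovery).** Let $M\ge4m$ be an integer, and let $\tilde\mu$ be the estimator of Section 3. For every complex measure $\mu$ with regular support and every $z$,
$$\|\tilde\mu-\mu\|_{(m)}\le C r^6\,\frac{\Phi^{2r}}{S}\,\|z\|+15m\,e^{-M/(2m)}\|\mu\|.\tag{1}$$
The last term is absent if $\mu$ is supported on $M^{-1}\mathbb Z$. If this holds and $M=4m$, then also
$$\Big(\frac1m\sum_{|k|\le m}|\hat{\tilde\mu}(k)-\hat\mu(k)|^2\Big)^{1/2}\le Cr^{13/2}\,\frac{\Phi^{2r}}S\Big(\frac1n\sum_{|k|\le n}|\hat z(k)|^2\Big)^{1/2}.\tag{2}$$

The estimator solves convex least-squares problems of size polynomial in $M$. It needs neither the noise level nor the number of sources.

In the model of [1], take $M=4N$, so that the last term of (1) vanishes. Off the grid, $M=O(m\log(m/\varepsilon))$ makes that term at most $\varepsilon\|\mu\|$. On a grid of $2m$ points, (2) bounds the $\ell_2$ error of the amplitudes. This solves the periodic form of Donoho's problem efficiently, with exponent $2r-1$.

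**Theorem 2 (the linear program).** If $\mu\ge0$ has regular support and $\nu\ge0$ is arbitrary, then
$$\|\nu-\mu\|_{(m)}\le Cr^6\Phi^{2r}\|\nu-\mu\|_{(n)}.$$

Every minimizer of (CVX) satisfies $\|\nu-\mu\|_{(n)}\le\|Q(\nu-\mu)\|_1\le2\|z\|$. Its error is therefore at most $Cr^6\Phi^{2r}\|z\|$.

**Theorem 3 (sharpness).** Suppose that $n\ge\kappa r^2$ or that $1/L$ is an integer.

(a) Every estimator has Fejér error at least $cr^{-3/2}\Phi^{2r}/S$ for some $\mu\ge0$ with regular support and some $\|z\|\le1$.

(b) For some such $\mu$ and $z$, a minimizer of (CVX) has Fejér error at least $cr^{-3/2}\Phi^{2r}$. This minimizer is unique if $(\kappa-1)r\ge1$.

Both statements hold in the continuum and on arbitrarily fine grids.

| | Amplitudes | Separation | Density | Amplification |
|---|---|---|---|---|
| [1] | positive | $2/m$ | $\kappa=1.87$ | $r^{2r+4}c^{r+1}S^{2r}$ |
| Theorem 2 | positive | none | any $\kappa>1$ | $Cr^6(\Theta S)^{2r}$ |
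| Theorem 1 | complex | none | any $\kappa>1$ | $Cr^6(\Theta S)^{2r-1}$ |

No such result holds for $\kappa<1$. If $\kappa\le n/(n+1)$, the uniform measure on $n+1$ equispaced points is regular, and all its translates have the same data.

The exponent $2r-1$ was already known as an information-theoretic rate. To my knowledge, the following are new:

- an efficient estimator attaining it on the whole regular class;
- the exact base $\Phi$ for that class;
- the bound for (CVX) without separation and for all $\kappa>1$, with its matching lower bound.

A factor $Cr^{15/2}$ remains between the upper and lower bounds. The endpoint $\kappa=1$ and higher dimensions are not treated.

**Sources of ideas.** Splitting the support into $r$ separated sets comes from [2]. Estimating a Cauchy transform through an annihilating polynomial is the mechanism behind Padé approximants and Weyl disks [16]. Choosing a filter by a norm-constrained fit to the data is in the spirit of Capon [17], of adaptive denoising [18], and of [15]. Balayage and quantile discretization are standard in potential theory [19].

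## 3. The estimator

Put
$$\eta_0=\operatorname{arsinh}\frac1{\kappa\sqrt{S^2-1}},\qquad y=\frac{L\eta_0}{\pi},\qquad\rho=e^{-2\pi y}.$$
Since $S\ge4$, we have $0.9\le\kappa S\eta_0\le1.033$. Also $2\pi my=2r\kappa S\eta_0$. Hence
$$e^{1.8}\le\rho^{-m}\le8^r,\qquad ny\le r/S,\qquad 1/M\le y\le L/12.\tag{3}$$

We first estimate $P*\mu$, where $P$ is the Poisson kernel
$$P(t)=\sum_k\rho^{|k|}e^{2\pi ikt}=\frac{\sinh\pi y\cosh\pi y}{\sinh^2\pi y+\sin^2\pi t}.$$
Let $d(t)=\operatorname{dist}(t,\mathbb Z)$, and set
$$H_x(t)=\frac{e^{2\pi it}+\rho e^{2\pi ix}}{e^{2\pi it}-\rho e^{2\pi ix}}=-i\cot\pi(t-x-iy).$$
Then
$$\operatorname{Re}H_x(t)=P(t-x),\qquad |H_x(t)|\le1/\max\{y,d(t-x)\}.\tag{4}$$

Let $\mathcal A$ be the space of functions $s(t)=\sum_{j=0}^ns_je^{2\pi i(j-n/2)t}$, with norm given by $\|s\|_{\mathcal A}^2=(n+1)\sum|s_j|^2$. Then $\|s\|_\infty\le\sum|s_j|\le\|s\|_{\mathcal A}$. The product of two elements of $\mathcal A$ lies in $\mathcal T_n$, and so does $|s|^2$.

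**Division.** Suppose $\phi$ lies in $\mathcal A$ or $\mathcal T_n$ and $\phi(x+iy)=0$. Up to a monomial factor, $\phi$ is a polynomial $\sum\phi_jw^j$ in $w=e^{2\pi it}$, of degree at most $D=n$ or $D=2n$ respectively. It vanishes at $w_0=\rho e^{2\pi ix}$. Its quotient by $w-w_0$ has coefficients $\sum_{j=1}^Dw_0^{j-1}\phi_{k+j}$, and $|w_0|<1$. Therefore:

> **(D)** $H_x\phi$ lies in the same space as $\phi$. The $\ell_1$ and $\ell_2$ norms of its coefficients are at most $2D$ times those of $\phi$.

**Windows.** Partition $[0,1)$ into $\lceil1/L\rceil$ equal half-open intervals $I$, called windows. Their length lies in $[L/2,L]$. Let $X=\{j/M:0\le j<M\}$, and write
$$\mathrm E_I\phi=\frac1M\sum_{x\in X\cap I}\phi(x),\qquad \mathrm E=\sum_I\mathrm E_I.$$
Put
$$B=C_0r^5y\,\rho^m\Phi^{2r},$$
where $C_0=C_0(\kappa)$ is any constant large enough for Lemma 5. By (3) and $\Phi\ge\max\{7,S\}$,
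$$\rho^{-m}(r+nB)\le Cr^6\Phi^{2r}/S.\tag{5}$$

**Definition.** The data of the real and imaginary parts of $\mu+z$ are $(Y_k+\overline{Y_{-k}})/2$ and $(Y_k-\overline{Y_{-k}})/(2i)$. We process these separately and recombine the outputs. So assume that $\mu$ and $z$ are real.

For $p\in\mathcal T_n$, the number $Y(p)=\int p\,d(\mu+z)$ is determined by the data. Set
$$R(s)=\sup\{|Y(s\phi)|:\ \phi\in\mathcal A,\ \|\phi\|_{\mathcal A}\le1\}.$$
Explicitly, $R(s)^2=(n+1)^{-1}\sum_{k=0}^n\big|\sum_{j=0}^nY_{n-j-k}s_j\big|^2$.

1. For each window $I$, choose $(s_x)_{x\in X\cap I}$ in $\mathcal A$ to
$$\text{minimize }\ \mathrm E_IR(s_x)^2\quad\text{subject to}\quad s_x(x+iy)=1,\quad \mathrm E_I\|s_x\|_{\mathcal A}^2\le B.\tag{6}$$
2. Put $f(x)=\operatorname{Re}Y\big(H_x(1-s_x^2)\big)$. This is defined by (D).
3. Output the measure $\tilde\mu$ whose density lies in $\mathcal T_m$ and has coefficients
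$$\hat{\tilde\mu}(k)=\gamma_k^{-1}\,\mathrm E\big[f(x)e^{-2\pi ikx}\big],\qquad\gamma_k=\sum_{l\in\mathbb Z}\rho^{|k+lM|}.$$

Problem (6) is least squares over a Euclidean ball in an affine space. It can be solved to any prescribed precision in polynomial time.

## 4. Annihilating polynomials

We need elements of $\mathcal A$ that vanish on the support, equal $1$ at $x+iy$, and are as small as possible on $\mathbb R$. We start with the potential for periodically placed clusters and then adapt it to an arbitrary regular set.

### 4.1 The periodic potential

Let $\Gamma(w)=\log|w+\sqrt{w^2-1}|\ge0$ be the Green function of $[-1,1]$. It is continuous on $\mathbb C$ and harmonic off $[-1,1]$. It satisfies $\log|w|\le\Gamma(w)\le\operatorname{arsinh}|w|$, with equality on the right for imaginary $w$. Moreover $\Gamma(w)-\log|2w|\to0$ at infinity.

For $\alpha>1$ and $\theta=\xi+i\eta$, define
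$$U_\alpha(\theta)=\alpha|\eta|-\int_0^1\Gamma(\beta\cot\theta)\,d\tau,\qquad\beta=\beta(\tau)=\frac\tau{\sqrt{\alpha^2-\tau^2}}.$$
This function is $\pi$-periodic, even in $\xi$ and in $\eta$, harmonic off $\mathbb R$, and nonpositive on $\mathbb R$. It equals $\alpha|\eta|+O(1)$ as $|\eta|\to\infty$. By dominated convergence, $U_\alpha-\log|\sin\theta|$ extends continuously to $\mathbb C$.

**Lemma 4.**

(i) For $\eta>0$ we have $\partial_\eta U_\alpha>0$. On the half-line $\xi=\pi/2$, $\eta>0$, we have $\partial_\xi U_\alpha=0$, and $U_\alpha$ is convex in $\eta$.

(ii) $\kappa S\eta_0-U_\kappa(i\eta_0)=\log\Phi$.

(iii) If $(\kappa+1)/2\le\alpha\le\kappa$, then $|U_\alpha(i\eta_0)-U_\kappa(i\eta_0)|\le C(\kappa-\alpha)$, and
$$e^{-U_\alpha(\xi+i\eta_0)}\le e^{-U_\alpha(i\eta_0)}\min\{1,C\eta_0/|\sin\xi|\}.$$

*Proof.* For $\eta>0$,
$$U_\alpha(i\eta)=\alpha\eta-\int_0^1\operatorname{arsinh}(\beta\coth\eta)\,d\tau.\tag{7}$$
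The derivative of (7) in $\eta$ is
$$\alpha+\int_0^1\frac{\tau\sinh^{-2}\eta}{\sqrt{\alpha^2+\tau^2\sinh^{-2}\eta}}\,d\tau=\sqrt{\alpha^2+\sinh^{-2}\eta}.$$

(i) The function $\partial_\eta U_\alpha+i\partial_\xi U_\alpha$ is holomorphic in the upper half-plane. So is the principal root $\sqrt{\alpha^2-\sin^{-2}\theta}$, since the radicand avoids $(-\infty,0]$ for nonreal $\theta$. They agree on the imaginary axis, hence everywhere. The principal root has positive real part. At $\xi=\pi/2$ it equals $\sqrt{\alpha^2-\cosh^{-2}\eta}$, which is real and increasing.

(ii) Regard both sides as functions of $S\in(1,\infty)$. Since $\partial_\eta U_\kappa(i\eta_0)=\kappa S$, the left side has derivative $\kappa\eta_0$. The right side has derivative
$$\int_0^1\frac{\kappa\,d\tau}{\sqrt{\kappa^2(S^2-1)+\tau^2}}=\kappa\eta_0.$$
As $S\downarrow1$, both sides tend to $\int_0^1\operatorname{arsinh}\beta\,d\tau$.

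(iii) The first claim follows by differentiating (7) in $\alpha$. For the second, use
$$|\cot\theta|\le\cosh\eta/\max\{\sinh\eta,|\sin\xi|\}.$$
This gives $U_\alpha(\theta)\ge U_\alpha(i\eta)$. Combined with $\log2v\le\operatorname{arsinh}v\le\log(1+2v)$, it also gives
$$U_\alpha(\theta)-U_\alpha(i\eta)\ge\log\frac{|\sin\xi|}{\sinh\eta}-\int_0^1\log\Big(1+\frac1{2\beta}\Big)d\tau.$$
The integral is at most $C$. ∎

### 4.2 Arbitrary regular sets

Let $\omega(t)=(1+d(t)/L)^{-2}$.

**Lemma 5.** For every regular $T$ and every $x\in[0,1)$ there are $a_x\in\mathcal A$ and $b(x)>0$ such that
$$a_x|_T=0,\qquad a_x(x+iy)=1,\qquad\|a_x\|_{\mathcal A}\le b(x),\qquad|a_x(t)|\le b(x)\omega(t-x)\quad(t\in\mathbb R).$$
If $C_0$ is large enough, then $\mathrm E_Ib^2\le B$ for every window $I$ and every $M\ge4m$.

*Proof.* We may assume $T\ne\emptyset$. To reserve some bandwidth for localization, put
$$\delta=\min\{1,(\kappa-1)/2\},\quad\ell=1+\lfloor\delta/(4L)\rfloor,\quad n'=n-4(\ell-1),\quad\alpha=n'L/r.$$
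Then $0\le\kappa-\alpha\le\delta/r$, so Lemma 4(iii) applies. Averaging the regularity condition over all arcs gives $|T|\le r/L<n'$. Put $n''=n'-|T|$.

**Step 1: a subharmonic function.** List the periodic lift of $T$ as an increasing sequence $(t_k)_{k\in\mathbb Z}$. Regularity gives $t_{k+r}-t_k\ge L$. So each set $V_j=\{t_k:k\equiv j\bmod r\}$ is $L$-separated. Define
$$d_j(x)=\min\{\operatorname{dist}(x,V_j),L/2\},\qquad u(x+iv)=\sum_{j=1}^rU_\alpha\Big(\frac\pi L\big(d_j(x)+iv\big)\Big).$$
Translation by $1$ permutes the $V_j$, so $u$ is $1$-periodic. Also $u\le0$ on $\mathbb R$, and $u=\pi n'|v|+O(1)$ as $|v|\to\infty$.

Consider one summand $\varphi$ in the half-plane $v>0$. It is harmonic on the strips $|x-t|<L/2$, $t\in V_j$. Between these strips it is a convex function of $v$ alone. By Lemma 4(i) it is $C^1$ across their edges. Hence it is subharmonic for $v>0$.

The function $\varphi$ is even in $v$ and increasing in $|v|$. Near $\mathbb R$, the function $\varphi(x+i(|v|+\varepsilon))$ is therefore the maximum of the two subharmonic functions $\varphi(x+i(\varepsilon\pm v))$. So it is subharmonic on $\mathbb C$, and it decreases to $\varphi$ as $\varepsilon\downarrow0$. Thus $u$ is subharmonic on $\mathbb C$.

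**Step 2: sweeping the mass onto $\mathbb R$.** Let $p_T(w)=\prod_{t\in T}\sin\pi(w-t)$ and $u_1=u-\log|p_T|$. The function $u_1$ extends continuously to $\mathbb C$. It is subharmonic off a discrete set, hence everywhere.

Let $u_2$ agree with $u_1$ on $\mathbb R$, with $u_2-\pi n''|\operatorname{Im}w|$ bounded and harmonic in each half-plane. The maximum principle gives $u_2\ge u_1$. So $u_2$ satisfies the sub-mean inequality at real points, and is subharmonic. Its Riesz measure $\sigma$ is positive, periodic and carried by $\mathbb R$.

The difference
$$u_2(w)-\int_{[0,1)}\log|\sin\pi(w-t)|\,d\sigma(t)$$
is harmonic on $\mathbb C$, periodic, even in $\operatorname{Im}w$, and of at most linear growth. It is therefore a constant $K_0$. Comparing growth rates gives $\sigma([0,1))=n''$.

Put $\tilde u=u_2+\log|p_T|$. On $\mathbb R$ it equals $u\le0$. By the maximum principle again,
$$u(w)\le\tilde u(w)\le\pi n'|\operatorname{Im}w|.\tag{8}$$

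**Step 3: discretization.** Let $q:[0,n'')\to[0,1)$ be the quantile function of $\sigma$. It is nondecreasing and pushes Lebesgue measure forward to $\sigma$. For $\vartheta\in[0,1)$, set
$$p(w)=e^{K_0}p_T(w)\prod_{j=0}^{n''-1}\sin\pi\big(w-q(j+\vartheta)\big),\qquad \mathcal E=\log|p|-\tilde u.$$
For nonreal $w$, the mean of $\mathcal E(w)$ over $\vartheta$ is zero. Given $x$, we can therefore choose $\vartheta$ with $\mathcal E(x+iy)\ge\mathcal E(x+i/n)$.

For real $t$ we have $\mathcal E(t+i/n)-\mathcal E(x+i/n)=\sum_jF(q(j+\vartheta))-\int F\,d\sigma$, where
$$F(\tau)=\frac12\log\frac{\sinh^2(\pi/n)+\sin^2\pi(t-\tau)}{\sinh^2(\pi/n)+\sin^2\pi(x-\tau)}.$$
The triangle inequality gives $|F|\le\log(1+n\,d(t-x))$. The numerator and denominator lie in $\mathcal T_1$, so the superlevel sets of $F$ are arcs. The number of points $q(j+\vartheta)$ in any arc differs from its $\sigma$-measure by at most $1$. Integrating over levels gives
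$$\mathcal E(t+i/n)-\mathcal E(x+i/n)\le2\log(1+n\,d(t-x)).$$
All zeros of $p$ are real, so $|p(t)|\le|p(t+i/n)|$. Using (8) and the choice of $\vartheta$, we obtain
$$\frac{|p(t)|}{|p(x+iy)|}\le e^{\pi}\,e^{-u(x+iy)}\big(1+n\,d(t-x)\big)^2.\tag{9}$$

**Step 4: localization.** Let $\Lambda(w)=\big(\sin(\pi\ell w)/(\ell\sin\pi w)\big)^4$. It lies in $\mathcal T_{2(\ell-1)}$, and $\Lambda(iy)\ge1$. Since $\ell\ge\delta/(4L)$, we have $0\le\Lambda\le C\omega^2$ on $\mathbb R$. Define
$$a_x(w)=\frac{p(w)\Lambda(w-x)}{p(x+iy)\Lambda(iy)}\in\mathcal A.$$
By (9) and $nL=\kappa r$,
$$|a_x(t)|\le Cr^2e^{-u(x+iy)}\omega(t-x).$$
Also $(n+1)\int_0^1\omega^2\le Cr$. So the four stated properties hold with $b(x)=Cr^{5/2}e^{-u(x+iy)}$.

**Step 5: summing over a window.** Lemma 4(iii) and $r(\kappa-\alpha)\le1$ give
$$e^{-2u(x+iy)}\le Ce^{-2rU_\kappa(i\eta_0)}\min\{1,y^2/d_1(x)^2\}.$$
At most three points of $V_1$ lie within $L/2$ of $I$, and $1/M\le y\le L$. Hence $\mathrm E_I\min\{1,y^2/d_1^2\}\le Cy$. By Lemma 4(ii), $e^{-2rU_\kappa(i\eta_0)}=\rho^m\Phi^{2r}$. Therefore $\mathrm E_Ib^2\le Cr^5y\rho^m\Phi^{2r}$. ∎

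## 5. Proofs of the upper bounds

Let $a_x,b$ be given by Lemma 5 for $T=\operatorname{supp}\mu$. Put
$$\omega_I(t)=\sup_{x\in I}\omega(t-x),\qquad\epsilon_I=\int\omega_I\,d|z|.$$
Thus $\epsilon_I$ measures the noise near $I$. We have
$$\sum_I\omega_I\le C,\qquad\int_0^1\omega_I\le CL,\qquad\sum_I\epsilon_I\le C\|z\|.\tag{10}$$

**Lemma 6.** Suppose $(s_x)$ satisfies the constraints in (6). Then $G_x=\operatorname{Re}[H_x(1-s_xa_x)]$ lies in $\mathcal T_n$, and
$$\mathrm E_I\int|G_x|\,d|z|\le C(r+nB)\epsilon_I.$$

*Proof.* By (D), $G_x\in\mathcal T_n$ and $\|G_x\|_\infty\le4n(1+\|s_x\|_{\mathcal A}b(x))$. Use this bound when $d(t-x)\le L$, where $\omega(t-x)\ge1/4$. Otherwise use (4), which gives $|H_x(t)|\le1/L\le n$, and the decay of $a_x$. In both cases
$$|G_x(t)|\le P(t-x)+16n\big(1+\|s_x\|_{\mathcal A}b(x)\big)\omega(t-x).$$

We have $n\mathrm E_I1\le2\kappa r$. By Cauchy–Schwarz, $\mathrm E_I[\|s_x\|_{\mathcal A}b(x)]\le B$.

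It remains to show $\mathrm E_IP(t-x)\le C\omega_I(t)$. If $t$ is within $L$ of $I$, this follows from $\mathrm EP(t-x)\le(1+\rho^M)/(1-\rho^M)\le2$. Otherwise it follows from $P(t)\le Cy/d(t)^2$. ∎

**Lemma 7.** Let $\mathcal D$ be the Fourier multiplier $\rho^{-|k|}$ on $(\mathcal T_m,\|\cdot\|_\infty)$. Then $\|\mathcal D\|\le\rho^{-m}$, and the multiplier $\gamma_k^{-1}$ has norm at most $2\rho^{-m}$.

*Proof.* We follow M. Riesz's proof of Bernstein's inequality. Let $\psi$ be the $2m$-periodic function equal to $\rho^{|v|}$ on $[-m,m]$. Its Fourier coefficients $\psi_j$ are positive multiples of $1-(-1)^j\rho^m$. So they are positive, and their sum is $\psi(0)=1$. For $|k|\le m$ we have $\rho^{-|k|}=\rho^{-m}\psi(k+m)$. Therefore
$$\mathcal Dg(t)=\rho^{-m}\sum_j(-1)^j\psi_j\,g\big(t+j/(2m)\big),$$
which proves the first claim.

Since $\gamma_k=(\rho^{|k|}+\rho^{M-|k|})/(1-\rho^M)$, the second multiplier is $(1-\rho^M)\mathcal D(1+\rho^M\mathcal D^2)^{-1}$. Now use $\|\rho^M\mathcal D^2\|\le\rho^{2m}<1/2$. ∎

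### Proof of Theorem 1

First let $\mu$ and $z$ be real. The family $(a_x)$ is feasible for (6). Since $a_x$ vanishes on the support of $\mu$, we have $Y(a_x\phi)=\int a_x\phi\,dz$. Hence $R(a_x)\le b(x)\epsilon_I$ for $x\in I$, and the minimizer satisfies
$$\mathrm E_IR(s_x)^2\le B\epsilon_I^2.\tag{11}$$

The key identity is
$$H_x(1-s_x^2)=H_x(1-s_xa_x)-s_x\cdot H_x(s_x-a_x).$$
On the support of $\mu$, the real part $G_x$ of the first term equals $P(\cdot-x)$. In the second term, $s_x-a_x$ vanishes at $x+iy$. So by (D), $H_x(s_x-a_x)$ lies in $\mathcal A$ and has norm at most $2n(\|s_x\|_{\mathcal A}+b(x))$.

Applying $\operatorname{Re}Y$ to the identity shows that $\Delta=f-P*\mu$ satisfies
$$|\Delta(x)|\le\int|G_x|\,d|z|+2nR(s_x)\big(\|s_x\|_{\mathcal A}+b(x)\big).$$
By Lemma 6, (11) and Cauchy–Schwarz,
$$\mathrm E_I|\Delta|\le C(r+nB)\epsilon_I.\tag{12}$$
Adding real and imaginary parts extends (12) to complex $\mu$ and $z$. The argument also tolerates inexact optimization: a feasible point of (6) whose objective is within $B\varepsilon^2$ of the minimum gives (12) with $\epsilon_I+\varepsilon$ in place of $\epsilon_I$.

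Next, $\mathrm E[(P*\mu)(x)e^{-2\pi ikx}]=\sum_l\rho^{|k+lM|}\hat\mu(k+lM)$. Hence, for $|k|\le m$,
$$\hat{\tilde\mu}(k)-\hat\mu(k)=\gamma_k^{-1}\mathrm E[\Delta(x)e^{-2\pi ikx}]+A_k,$$
where
$$A_k=\gamma_k^{-1}\sum_{l\ne0}\rho^{|k+lM|}\big(\hat\mu(k+lM)-\hat\mu(k)\big).$$
By Lemma 7, the first term contributes at most $2\rho^{-m}\mathrm E|\Delta|$ to $\|\tilde\mu-\mu\|_{(m)}$. By (12), (10) and (5), this is at most $Cr^6\Phi^{2r}S^{-1}\|z\|$.

If $\mu$ is supported on $M^{-1}\mathbb Z$, then $A_k=0$. In general, (3) gives
$$|A_k|\le5\rho^{M-2m}\|\mu\|\le5e^{-M/(2m)}\|\mu\|.$$
Summing over the $2m+1\le3m$ frequencies proves (1).

For (2), replace $z$ by the measure with density $\sum_{|k|\le n}\hat z(k)e^{2\pi ikt}$. This does not change the data. Cauchy–Schwarz and (10) give $\sum_I\epsilon_I^2\le CL\sum_{|k|\le n}|\hat z(k)|^2$. By $\gamma_k\ge\rho^m$ and Parseval's identity on $X$,
$$\sum_{|k|\le m}|\hat{\tilde\mu}(k)-\hat\mu(k)|^2\le\rho^{-2m}\mathrm E|\Delta|^2\le\rho^{-2m}M\sum_I(\mathrm E_I|\Delta|)^2.$$
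Now apply (12) and (5), with $M=4m$ and $L=\kappa r/n$. ∎

### Proof of Theorem 2

Put $h=\nu-\mu$. By the Hahn–Banach theorem, there is a real measure $z$ that agrees with $h$ on $\mathcal T_n$ and has $\|z\|\le\|h\|_{(n)}$. Take $s_x=a_x$ in Lemma 6. Since $a_x$ vanishes on the support of $\mu$,
$$P*h(x)=\int G_x\,dz+\int\operatorname{Re}(H_xa_x^2)\,d\nu.$$
Let $x\in I$. Because $\nu\ge0$ and $|a_x|^2\in\mathcal T_n$, the last integral has modulus at most
$$\frac1y\int|a_x|^2d\nu=\frac1y\int|a_x|^2dh=\frac1y\int|a_x|^2dz\le\frac{b(x)^2\epsilon_I}y.$$
Summing over windows and letting $M\to\infty$ gives
$$\|P*h\|_1\le C(r+nB+B/y)\|z\|.$$
For $g\in\mathcal T_m$ we have $\int g\,dh=\int_0^1(\mathcal Dg)(P*h)$. By Lemma 7, $\|h\|_{(m)}\le\rho^{-m}\|P*h\|_1$. The theorem follows from (5) and $\rho^{-m}B/y=C_0r^5\Phi^{2r}$. ∎

## 6. Proof of Theorem 3

Put
$$J=\lfloor1/L\rfloor,\qquad\kappa_*=\frac n{rJ},\qquad K=\lfloor\kappa_*r\rfloor\ge r,\qquad W=2K+1.$$
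Either hypothesis of the theorem gives $0\le\kappa_*-\kappa\le\kappa/r$. The derivative of $\log\Phi$ in its first argument is bounded on $[\kappa,2\kappa]$, uniformly in $S\ge4$. Hence $\Phi(\kappa_*,S)^{2r}\ge c\,\Phi^{2r}$.

**A rapidly growing polynomial.** Let $p_0=1,p_1,\dots,p_{W-1}$ be the orthonormal polynomials, with positive leading coefficients, for the uniform probability measure on $\{-K,\dots,K\}$. These are the discrete Chebyshev polynomials. Each $p_j$ has the parity of $j$, and they satisfy the recurrence [20, §1.5]
$$vp_j(v)=\chi_{j+1}p_{j+1}(v)+\chi_jp_{j-1}(v),\qquad\chi_j=\frac j2\sqrt{\frac{W^2-j^2}{4j^2-1}}\quad(j\ge1),$$
with $p_{-1}=0$. The numbers $\chi_j$ decrease in $j$.

Let $D\in\{2r-1,2r\}$, so that $D\le W-1$. We claim that for $v\ge2\chi_1$,
$$\log p_D(v)\ge\sum_{j=1}^D\operatorname{arcosh}\frac v{2\chi_j}.\tag{13}$$
Indeed, $\chi_1\cdots\chi_Dp_D(v)$ is the determinant of the $D\times D$ symmetric tridiagonal matrix with diagonal $v$ and off-diagonal $\chi_1,\dots,\chi_{D-1}$. Eliminating from the last row gives pivots $e_D=v$ and $e_j=v-\chi_j^2/e_{j+1}$.

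Let $\lambda_j$ be the larger root of $\lambda=v-\chi_j^2/\lambda$. The $\lambda_j$ increase in $j$ and are at most $v$. Downward induction therefore gives $e_j\ge\lambda_j$. Since $\log(\lambda_j/\chi_j)=\operatorname{arcosh}(v/(2\chi_j))$, this proves (13).

Take $v=k_*:=\lfloor(1-\frac1{4r})\frac mJ\rfloor$. Since $m/J=S\kappa_*r\ge4r$,
$$k_*\ge\Big(1-\frac1{2r}\Big)S\kappa_*r\ge2K.$$
Also $2\chi_1=\sqrt{4K(K+1)/3}\le1.64K$. Thus $k_*/(2\chi_j)\ge1.2$. From $W\le2\kappa_*r+1$ we get, for $1\le j\le2r$,
$$\log\frac{k_*}{2\chi_j}\ge\log\frac{\kappa_*S}{\sqrt{\kappa_*^2-(j/(2r))^2}}-\frac Cr-\frac C{j^2}.$$

On $[1.2,\infty)$, $\operatorname{arcosh}v$ is a Lipschitz function of $\log v$. So the last two terms cost at most $C$ in total in (13). The integrand defining $\Phi(\kappa_*,S)$ is increasing, so its right Riemann sum is at least its integral. Its value at $\tau=1$ is at most $\log(CS)$, which bounds the term omitted when $D=2r-1$. Therefore
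$$p_D(k_*)\ge c\,S^{D-2r}\Phi^{2r}.\tag{14}$$

**Two positive measures.** The polynomial $\tilde p(v)=i^Dp_D(v/i)$ has real coefficients and a positive leading coefficient. For a large multiple $N$ of $J$, define
$$h=\tilde p\Big(\frac N{2\pi J}(\delta_0-\delta_{1/N})\Big)*\frac1J\sum_{j=0}^{J-1}\delta_{j/J},$$
where powers are convolution powers. This real measure is supported on the points $j/J+l/N$ with $0\le l\le D$.

For large $N$ the term of degree $D$ dominates, so the weight at $j/J+l/N$ has sign $(-1)^l$. Write $h=\nu-\mu$ for the decomposition into positive and negative parts. Both measures are $1/J$-periodic, and $1/J\ge L$. The measure $\mu$ has $r$ atoms per period, so its support is regular. The same holds for $\nu$ if $D=2r-1$. If $D=2r$, then $\nu$ has $r+1$ atoms per period.

The coefficients $\hat h$ vanish off $J\mathbb Z$, and $\hat h(Jk)\to i^Dp_D(k)$ as $N\to\infty$. So for large $N$,
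$$\|Qh\|_1\le\Big(\sum_{|k|\le K}|\hat h(Jk)|^2\Big)^{1/2}\le2\sqrt W\le C\sqrt r.$$
The Fejér multiplier at frequency $Jk_*$ is at least $1/(4r)$. By (14),
$$\|F_m*h\|_1\ge\frac{|\hat h(Jk_*)|}{4r}\ge\frac cr\,S^{D-2r}\Phi^{2r}.$$
Both estimates also hold for the corresponding $\ell_1$ norms on the $N$-point grid. After rescaling, $\|Qh\|_1\le1$, and the Fejér distance between $\mu$ and $\nu$ is at least $cr^{-3/2}S^{D-2r}\Phi^{2r}$.

**Conclusion.** The signal $\mu$ with noise $z=Qh$ gives the same data as the signal $\nu$ with no noise.

For $D=2r-1$, both signals have regular support. Every estimator errs on one of them by at least half their distance. This proves (a).

For $D=2r$, the measure $\nu$ has residual zero, so it minimizes (CVX). If $(\kappa-1)r\ge1$, it has $(r+1)J\le n$ atoms. Integrating $\prod_{t\in\operatorname{supp}\nu}\sin^2\pi(\cdot-t)\in\mathcal T_n$ shows that any positive measure with the same data is supported on those atoms. The Vandermonde system then determines its weights, so it equals $\nu$. This proves (b). ∎
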